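\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Og}{\mathcal{O}_{\tilde G}}
\newcommand{\cg}{c_{\tilde G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Dlr}{\overset{\leftrightarrow}{D}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A sum rule for the dimension-8 gluonic operators\\ of the Drell-Yan process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Drell-Yan transverse momentum spectrum and angular moments probe fourteen dimension-8 four-fermion operators that contain a gluon field strength. Existing analyses treat their coefficients as independent parameters. We show that none of them is independent in any renormalizable ultraviolet completion matched at tree level. The seven $CP$-odd coefficients vanish. Each $CP$-even coefficient equals $\pm2g_s$ times a two-derivative four-fermion coefficient, and is therefore subject to a sign constraint. More generally, the Born amplitude determines the tree amplitude with any number of gluons, order by order in the heavy-mass expansion. We trace the sum rule to a double zero of the five-point amplitude. We also show that the tree-level assumption cannot be removed: at one loop the ratio of the two coefficients can take any non-zero value. Finally, we give the partonic spectrum in closed form and formulate the sum rule as a null test for the LHC.
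\end{abstract}

\section{Introduction}

If the particles that complete the Standard Model (SM) are too heavy to be produced, their effects are described by the SM Effective Field Theory (SMEFT). Its dimension-8 basis is known~\cite{Murphy,LiBasis}, and high-mass Drell-Yan data are already sensitive to part of it~\cite{Alioli,BMP}. To learn about the ultraviolet (UV) theory from such measurements one must know which patterns of Wilson coefficients a consistent theory can produce.

Boughezal, Huang and Petriello~\cite{BHP} showed that the distribution in dilepton mass and transverse momentum probes semi-leptonic four-fermion operators with a gluon field strength, which they called gluonic operators. They proposed these as a diagnostic of UV physics on the basis of two examples. A $Z'$ does not generate them, while a vector leptoquark does, with a strength set by a free magnetic coupling. They also noted that elastic positivity leaves the gluonic coefficient unconstrained. Petriello and \c{S}im\c{s}ek~\cite{PS} extended the program to the $CP$-odd operators. Separately, the ``type-II'' two-derivative four-fermion operators are known to obey positivity bounds and to produce $l=3$ angular moments~\cite{Alioli,Moments}. The resonances able to generate dimension-8 operators at tree level have been classified~\cite{Craig,Resonances}, and individual models can be matched automatically~\cite{Hourtz}. We are not aware of a general relation between the gluonic and type-II sectors.

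In this paper we replace the two examples of Ref.~\cite{BHP} by a result for all renormalizable theories. At tree level, for arbitrary field content, masses, couplings and flavor structure,
\begin{equation}
\cg=-2\,\eta_\ell\, g_s\, c_2,\qquad c_G=0 .
\label{eq:main}
\end{equation}
Here $\cg$ and $c_G$ are the $CP$-even and $CP$-odd gluonic coefficients, $c_2$ is the type-II coefficient, and $\eta_\ell=\pm1$ is the lepton chirality. Since $c_2\le0$, the sign of $\cg$ is fixed as well. We extend this result to all orders in the heavy-mass expansion and to any number of gluons. We then show that one-loop models fill the half-plane $c_2<0$ of the $(c_2,\cg)$ plane. What a measurement of $\cg$ adds to Born-level data is therefore a test of whether the new physics is tree-level exchange in a renormalizable theory.

Two older ideas enter the derivation. One is that massive gauge bosons have gyromagnetic ratio $g=2$~\cite{CLT,FPT}. The other is that emission from $g=2$ particles acts as a Lorentz generator, which underlies the radiation zeros of Brodsky, Brown and Kowalski~\cite{BBK}. All of our results are analytic, and we perform no new fit.

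Section~\ref{sec:smeft} defines the operators. Section~\ref{sec:UV} derives the sum rule and its extension to all orders, and Section~\ref{sec:zero} explains its on-shell origin. One-loop models are treated in Section~\ref{sec:loop} and the consequences for the LHC in Section~\ref{sec:pheno}. Section~\ref{sec:conc} contains our conclusions, and three appendices contain the calculations.

\section{Review of the SMEFT}
\label{sec:smeft}

Let $\ell$ and $q$ be any chiral lepton and quark fields, with $\gamma_5\ell=\eta_\ell\,\ell$ and $\gamma_5q=\eta_q\,q$. We set $\xi=\eta_\ell\eta_q$, $J_\ell^\mu=\bar\ell\gamma^\mu\ell$ and $J_q^\mu=\bar q\gamma^\mu q$. Weak isospin components are treated as flavors, and flavor indices are suppressed. The operators of interest are
\begin{align}
\Op_0&=J_\ell^\mu J_{q\mu}, &
\Op_1&=\partial^\nu J_\ell^\mu\,\partial_\nu J_{q\mu}, \nonumber\\
\Op_2&=(\bar\ell\gamma^\mu\Dlr{}^\nu\ell)(\bar q\gamma_\mu\Dlr_\nu q), \nonumber\\
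\Og&=J_\ell^\mu(\bar q\gamma^\nu T^Aq)\,\tilde G^A_{\mu\nu}, &
\Op_G&=J_\ell^\mu(\bar q\gamma^\nu T^Aq)\,G^A_{\mu\nu},
\end{align}
with $\Dlr=\overset{\rightarrow}{D}-\overset{\leftarrow}{D}$. We write $\mathcal{L}\supset\sum_ic_i\Op_i$, so that $c_0=C_0/\Lambda^2$ and the other $c_i=C_i/\Lambda^4$. The operators $\Op_1$ and $\Op_2$ are of type I and type II in the language of Ref.~\cite{BHP}. In the SMEFT each comes in seven gauge-invariant versions.

We use the metric $(+,-,-,-)$ and
\begin{equation}
D_\mu=\partial_\mu-ig_sT^AG^A_\mu,\qquad
\tilde G_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\alpha\beta}G^{\alpha\beta},\qquad
\epsilon^{0123}=+1 .
\end{equation}
Reversing the sign convention for either $g_s$ or $\epsilon$ reverses the sign of $\cg$. With $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, the totally antisymmetric part of $\gamma^\mu\gamma^\nu\gamma^\rho$ is $i\epsilon^{\mu\nu\rho\sigma}\gamma_\sigma\gamma_5$.

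Define $P_\mu=iD_\mu$ and $\cG_{\mu\nu}=g_sT^AG^A_{\mu\nu}$, so that $[P_\mu,P_\nu]=i\cG_{\mu\nu}$. The equation of motion $\slashed Pq=0$ gives $P^2q=-\frac i2\gamma^\alpha\gamma^\beta\cG_{\alpha\beta}\,q$. Reducing the product of three Dirac matrices then yields
\begin{equation}
J_{\ell\mu}\,\bar q\gamma^\mu P^2q=g_s\left(\eta_q\Og-i\Op_G\right).
\label{eq:P2}
\end{equation}
Adding $\bar q\gamma^\mu\gamma^\nu\slashed Dq=0$ and $(D_\rho\bar q)\gamma^\rho\gamma^\mu\gamma^\nu q=0$ gives a second identity,
\begin{equation}
\bar q(\gamma^\mu\Dlr{}^\nu-\gamma^\nu\Dlr{}^\mu)q=-i\eta_q\,\epsilon^{\mu\nu\rho\sigma}\partial_\rho J_{q\sigma},
\label{eq:anti}
\end{equation}
which also holds for $\ell$. It implies $\Op_2=\Op_2^{\rm sym}+\frac\xi2\Op_1$, where each bilinear in $\Op_2^{\rm sym}$ is symmetrized in $\mu,\nu$ with unit weight. The symmetrized basis is the one used in Ref.~\cite{BHP}. Passing to it replaces $c_1$ by $c_1^{\rm sym}=c_1+\xi c_2/2$ and leaves $c_2$, $\cg$ and $c_G$ unchanged.

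\section{Tree-level UV models}
\label{sec:UV}

\subsection{States that can contribute}
\label{sec:states}

Consider any renormalizable extension of the SM. It may contain any number of heavy scalars, fermions and vectors, the vectors acquiring mass through spontaneous symmetry breaking. We work in the unbroken electroweak phase, in the mass eigenbasis, and in unitary gauge for the heavy vectors.

Because color is unbroken, gluons couple only through covariant kinetic terms. These vertices never change the species of a particle, and none of them is linear in a heavy field. Deleting the gluons from a tree diagram with one quark pair and one lepton pair therefore leaves a tree diagram with four fermion legs, which is the exchange of a single boson. For the chiralities in $\Op_0$ there are three possibilities for a heavy boson: a color-singlet vector ($Z'$), a scalar leptoquark, and a vector leptoquark.

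For the same reason, the amplitudes for two fermions, a gluon, and an electroweak or Higgs boson contain no heavy exchange. No other higher-dimensional operator can then contribute to our process through the exchange of a light boson. The SM Yukawa and electroweak couplings do not appear in the heavy-exchange diagrams, so we omit them from the equations of motion.

\subsection{$Z'$ and leptoquark exchange}

Let $L$ stand for $\ell$ or its conjugate $\ell^c$, as required by chirality. The leptoquark sources are $j=y\,\bar Lq$ and $j^\mu=h\,\bar L\gamma^\mu q$, and the Lagrangians are
\begin{align}
\mathcal{L}_S&=S^\dagger(P^2-M^2)S+(S^\dagger j+{\rm h.c.}),\nonumber\\
\mathcal{L}_V&=-\tfrac12U^\dagger_{\mu\nu}U^{\mu\nu}+M^2U^\dagger_\mu U^\mu-i(1-\kappa)U^\dagger_\mu\cG^{\mu\nu}U_\nu+(U_\mu^\dagger j^\mu+{\rm h.c.}),
\label{eq:LV}
\end{align}
with $U_{\mu\nu}=D_\mu U_\nu-D_\nu U_\mu$. Expanding a Yang-Mills Lagrangian around a background in its unbroken subgroup gives Eq.~(\ref{eq:LV}) with $\kappa=0$. This is the value $g=2$, and it holds in every theory of our class. We keep $\kappa$ only for comparison with Ref.~\cite{BHP}. The $Z'$ couples to the current $g_\ell J_\ell^\mu+g_qJ_q^\mu$.

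The matching is carried out in Appendix~\ref{app:tree}. Through dimension-8 it gives
\begin{align}
\mathcal{L}^{\rm eff}_{Z'}&=-g_\ell g_q\left(\frac{\Op_0}{M^2}+\frac{Y_Z}{M^4}\right), & Y_Z&=\Op_1,\nonumber\\
\mathcal{L}^{\rm eff}_{S}&=\frac{\xi|y|^2}{2}\left(\frac{\Op_0}{M^2}+\frac{Y_S}{M^4}\right), & Y_S&=-\tfrac12\Op_1-\tfrac\xi2\Op_2+\eta_qg_s\Og,\nonumber\\
\mathcal{L}^{\rm eff}_{V}&=-\xi|h|^2\left(\frac{\Op_0}{M^2}+\frac{Y_V+\kappa\,\eta_qg_s\Og}{M^4}\right), & Y_V&=-\tfrac12\Op_1+\tfrac\xi2\Op_2-\eta_qg_s\Og .
\label{eq:Y}
\end{align}
The resulting coefficients are listed in Table~\ref{tab:match}. A scalar leptoquark generates the gluonic operator even though it has no magnetic moment. The effect comes from the spin of the quark, through Eq.~(\ref{eq:P2}).

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
State & $M^2c_0$ & $M^4c_1$ & $M^4c_2$ & $M^4\cg$ & $c_G$\\
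\hline
$Z'$ & $-g_\ell g_q$ & $-g_\ell g_q$ & $0$ & $0$ & $0$\\
scalar & $\xi|y|^2/2$ & $-\xi|y|^2/4$ & $-|y|^2/4$ & $\eta_\ell g_s|y|^2/2$ & $0$\\
vector & $-\xi|h|^2$ & $\xi|h|^2/2$ & $-|h|^2/2$ & $\eta_\ell g_s|h|^2(1-\kappa)$ & $0$\\
\hline
\end{tabular}
\caption{Tree-level coefficients. Renormalizable theories have $\kappa=0$.}
\label{tab:match}
\end{table}

The $Z'$ entries agree with Ref.~\cite{BHP}. For the vector leptoquark we reproduce their ratio $c_1^{\rm sym}/c_0=-1/(4M^2)$ and their factor $1-\kappa$, with two differences. Our overall sign is opposite, and agrees with the dimension-6 dictionary of Ref.~\cite{deBlas}. Our gluonic coefficient is twice as large. That factor would be explained if their dual tensor, whose normalization is not stated, lacks the factor $1/2$.

\subsection{The sum rule and sign constraints}

For $\kappa=0$ every row of Table~\ref{tab:match} satisfies Eq.~(\ref{eq:main}). The relation is linear and the contributions of different states add. By Section~\ref{sec:states} there are no other contributions, so Eq.~(\ref{eq:main}) holds in every renormalizable theory at tree level. For general flavors, $|y|^2$ and $|h|^2$ become products of two different couplings, and the relation holds entry by entry.

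In the notation of Ref.~\cite{BHP}, all seven $CP$-odd coefficients vanish and
\begin{align}
C_{e^2f^2\tilde G}&=-2g_s\,C^{(2)}_{e^2f^2D^2}, & C_{q^2e^2\tilde G}&=-2g_s\,C^{(2)}_{q^2e^2D^2},\nonumber\\
C_{l^2f^2\tilde G}&=+2g_s\,C^{(2)}_{l^2f^2D^2}, \nonumber\\
C^{(1)}_{l^2q^2\tilde G}&=+2g_s\,C^{(2)}_{l^2q^2D^2}, & C^{(2)}_{l^2q^2\tilde G}&=+2g_s\,C^{(4)}_{l^2q^2D^2},
\end{align}
where $f=u,d$. For flavor-diagonal entries, Table~\ref{tab:match} shows that $\eta_\ell\cg$ is a sum of non-negative terms. Applying this to each isospin component gives
\begin{equation}
C_{e^2f^2\tilde G}\ge0,\qquad C_{q^2e^2\tilde G}\ge0,\qquad C_{l^2f^2\tilde G}\le0,\qquad
C^{(1)}_{l^2q^2\tilde G}\le-\big|C^{(2)}_{l^2q^2\tilde G}\big| .
\label{eq:signs}
\end{equation}
No cancellation between different states is possible. The coefficient $\cg$ vanishes for a given lepton and quark only if no leptoquark couples to that pair. The enhancement at negative $\kappa$ discussed in Ref.~\cite{BHP} lies outside this class of theories.

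\subsection{All orders and any number of gluons}
\label{sec:all}

The sum rule is equivalent to the operator identity
\begin{equation}
Y_S+Y_V+Y_Z=0 ,
\label{eq:stu}
\end{equation}
which can be read off from Eq.~(\ref{eq:Y}). On four-point kinematics the three operators insert the three Mandelstam invariants. Equation~(\ref{eq:stu}) thus says that $s+t+u=0$ survives gauging when $g=2$. We now use it to prove a stronger statement: \emph{at each order in $1/M$, the tree amplitude for a quark pair, a lepton pair and any number of gluons is a model-independent linear function of the Born amplitude at the same order.}

These amplitudes are generated by evaluating the effective Lagrangian on solutions of the Dirac equation, in a background that obeys $D^\mu G_{\mu\nu}=0$. Define
\begin{equation}
W=P^2+\cG_{\alpha\beta}S^{\alpha\beta},
\label{eq:W}
\end{equation}
where $S^{\alpha\beta}$ are the spin generators. On scalars $W=P^2$, on spinors $W=\slashed P^2$, and on vectors $W^{\mu\nu}=P^2g^{\mu\nu}+2i\cG^{\mu\nu}$. Appendix~\ref{app:tree} shows that each exchanged state contributes the propagator $(M^2-W)^{-1}$ between its sources. Hence
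\begin{equation}
\mathcal{L}^{\rm eff}=\sum_{n\ge0}\left(\alpha^S_nY_S^{(n)}+\alpha^V_nY_V^{(n)}+\alpha^Z_nY_Z^{(n)}\right).
\end{equation}
The $Y^{(n)}$ are fixed operators with $n$ insertions of $W$, normalized so that $Y^{(0)}=\Op_0$ and $Y^{(1)}=Y$ in each channel. All model dependence is in the numbers $\alpha_n$.

At order $n$ the Born amplitude is proportional to $\alpha^S_ns^n+\alpha^V_nu^n+\alpha^Z_nt^n$, where $s$, $u$ and $t$ are the invariants of the three channels. Suppose that two models have the same Born amplitude at this order, and let $\Delta\alpha_n$ be the differences of their coefficients.
\begin{itemize}
\item For $n=0$ the three $\Delta\alpha_0$ sum to zero, and they all multiply $\Op_0$.
\item For $n=1$ the three $\Delta\alpha_1$ are equal, and Eq.~(\ref{eq:stu}) applies.
\item For $n\ge2$ the polynomials $s^n$, $u^n$ and $(s+u)^n$ are linearly independent, so all $\Delta\alpha_n$ vanish.
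\end{itemize}
In each case the two effective Lagrangians agree, which proves the statement.

\section{A double zero of the five-point amplitude}
\label{sec:zero}

\subsection{Field theory}

Take all particles to be incoming, with $s_{ij}=\ab{ij}[ji]$. Legs 1 and 3 form the quark line, and legs 2 and 4 the lepton line. Legs 1, 2 and the gluon 5 have positive helicity, while legs 3 and 4 have negative helicity. The Born amplitude is
\begin{equation}
X\left[f_S(s_{12})+f_V(s_{14})+f_Z(s_{24})\right],\qquad X=[12]\ab{34},
\end{equation}
normalized so that $\Op_0$ contributes 1 to the bracket. Photon and $Z$ exchange are included in $f_Z$.

At first order in the gluon field, $W$ is the sum of a convection term and a spin term. Up to a common factor, it acts on leg $i$ as
\begin{equation}
E_iX=\frac{[i5]}{\ab{r5}}\left(\ab{ri}\,X+\ab{r5}\,X\big|_{|i]\to|5]}\right),
\end{equation}
where $r$ is the reference spinor and the second term is present only for $i=1,2$. We choose $r=3$ and use momentum conservation to find
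\begin{equation}
(E_1,E_2,E_3,E_4)\,X=\frac{\ab{34}^2}{\ab{35}}\,\Big([15][24],\ [25][41],\ 0,\ [45][12]\Big).
\label{eq:E}
\end{equation}
The four entries sum to zero by the Schouten identity, as Lorentz invariance requires.

Emission from the external leg $i$ gives $E_i/s_{i5}$ times the color charge of that leg. The exchanged boson propagates with the same operator $W$, and its momentum and spin are the sums of those of its two source legs $a$ and $b$. Emission from it therefore gives $-(E_a+E_b)\,\Delta f$, where $\Delta f$ is the divided difference of its propagator. Adding the diagrams gives the amplitude to all orders in $1/M$:
\begin{align}
A_5=\mathcal{N}\,\frac{\ab{34}^2}{\ab{35}}\bigg\{&\frac{[15][24]}{s_{15}}\left[f_S(s_{34})+f_V(s_{23})+f_Z(s_{24})\right]\nonumber\\
&+[45][12]\,\frac{f_S(s_{34})-f_S(s_{12})}{s_{34}-s_{12}}
+[25][41]\,\frac{f_V(s_{23})-f_V(s_{14})}{s_{23}-s_{14}}\bigg\}.
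\label{eq:A5}
\end{align}
The constant $\mathcal{N}$ contains $g_s$ and the color matrix. As a check, set $f_S(x)=f_V(x)=f_Z(x)=x$. Since $s_{34}+s_{23}+s_{24}=s_{15}$, the amplitude vanishes by the Schouten identity. This reproduces Eq.~(\ref{eq:stu}) independently of the operator calculation.

An insertion of $P^2=W-\cG_{\alpha\beta}S^{\alpha\beta}$ on an external leg gives just the spin term of $E_i$. By Eq.~(\ref{eq:P2}) and its conjugate, the gluonic operators therefore contribute
\begin{equation}
A_5^{\rm contact}=\mathcal{N}\,\frac{\eta_q(\cg+ic_G)}{2g_s}\,[15][52]\ab{34}.
\label{eq:contact}
\end{equation}
Equation~(\ref{eq:A5}) has a double zero at $\ab{34}=0$, whereas Eq.~(\ref{eq:contact}) has only a simple zero. This is the origin of the sum rule.

To see why, consider two theories that both have the double zero and that agree on all amplitudes with at most four legs through dimension-8. The difference of their five-point amplitudes at this order has no poles. It is therefore a multiple of $[15][52]\ab{34}$, the only contact term with these helicities and this dimension. The double zero forces the multiple to vanish.

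This argument uses only that $A_5=\sum_ib_iE_iX$, with scalar functions $b_i$ that are regular at $s_{34}=0$. Heavy exchange in a renormalizable theory has this form for any four fermions with these helicities and any unbroken gauge boson. At tree level, every dimension-8 operator with two $\psi$, two $\bar\psi$ and one $G$, $W$ or $B$ field strength is therefore fixed by the four-fermion amplitudes.

\subsection{Open strings}

The double zero also survives the exchange of the higher-spin towers of open superstring models. The disk amplitude for four chiral fermions and a gluon was computed in Ref.~\cite{Lust}. We need only the structure of its integrand.

Place the fermions at positions $z_i$ in the $-1/2$ picture. The gluon vertex at position $z$, in the zero picture, is proportional to $\epsilon_\mu\left(i\partial x^\mu+2\alpha'k\cdot\psi\,\psi^\mu\right)e^{ik\cdot x}$. Contractions of the first term give the convection terms. The second term is the Lorentz current, which rotates each four-dimensional spin field. Their relative weight is that of $E_i$, because the pole at $z=z_i$ reproduces the gauge coupling of a massless fermion. The correlator of the four spin fields has the single structure $X$.

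The integrand is thus $\sum_iE_iX/(z-z_i)$ times a scalar function, whatever the compactification. If there is no massless state in the lepton-quark channel, the integrals are regular at $s_{34}=0$, and Eq.~(\ref{eq:E}) gives the double zero. The gluonic coefficients are again fixed by four-point amplitudes. In string models these include contact terms between two quarks, a gluon and an electroweak boson. Such terms add contributions to Eq.~(\ref{eq:main}), which we have not computed.

\section{One-loop UV models}
\label{sec:loop}

The bound $c_2\le0$ follows from unitarity and analyticity alone~\cite{Adams,RR,Moments}. It is natural to ask whether Eq.~(\ref{eq:signs}), or at least some bound on $\cg/c_2$, is equally general. The answer is no.

We use a box model of the kind studied in Ref.~\cite{GNR}. It contains a complex gauge-singlet scalar $\Phi$, and vector-like fermions $\Psi_Q$ and $\Psi_L$ with the gauge charges of $q$ and $\ell$. The interactions are
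\begin{equation}
\mathcal{L}\supset y_q\bar\Psi_Q\,q\,\Phi+y_\ell\bar\Psi_L\,\ell\,\Phi_\omega+{\rm h.c.},\qquad \Phi_{+}=\Phi,\quad \Phi_{-}=\Phi^\dagger .
\end{equation}
The two choices $\omega=\pm1$ define two renormalizable models. In each, a global $U(1)$ symmetry forbids tree-level exchange. Neglecting electroweak gauge couplings, we find in Appendix~\ref{app:box}
\begin{equation}
c_2=-\frac{|y_qy_\ell|^2}{192\pi^2}\,I_{22},\qquad
\cg=\omega\,\eta_q\,g_s\frac{|y_qy_\ell|^2}{96\pi^2}\,I_{31},
\label{eq:box}
\end{equation}
where
\begin{equation}
I_{ab}=\int_0^\infty\frac{x^3\,dx}{(x+M_\Phi^2)^2(x+M_Q^2)^a(x+M_L^2)^b}.
\end{equation}
The sign of $c_2$ agrees with positivity. The ratio that equals 1 at tree level is now
\begin{equation}
\frac{\cg}{-2\eta_\ell g_sc_2}=\omega\,\xi\,\frac{I_{31}}{I_{22}} .
\label{eq:ratio}
\end{equation}

For $M_\Phi=M_Q=M\ll M_L$ we have $I_{31}\simeq1/(4M^2M_L^2)$ and $I_{22}\simeq\ln(M_L^2/M^2)/M_L^4$, so $I_{31}/I_{22}\to\infty$. For $M_\Phi=M_L=M\ll M_Q$ we have $I_{31}\simeq1/(2M_Q^4)$ and $I_{22}\simeq\ln(M_Q^2/M^2)/M_Q^4$, so $I_{31}/I_{22}\to0$. By continuity and the choice of $\omega$, Eq.~(\ref{eq:ratio}) takes every non-zero real value. Combining two such sectors also gives zero.

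Tree-level models therefore lie on a single ray of the $(c_2,\cg)$ plane, while one-loop models cover every direction in the half-plane $c_2<0$. General principles can fix neither the sign of $\cg$ nor its size relative to $c_2$. This does not exclude bounds that involve further operators, such as the six-point coefficients used in Ref.~\cite{CR}.

\section{The doubly-differential distribution}
\label{sec:pheno}

We work above the $Z$ peak and neglect the $Z$ width. For a dilepton mass $m$, the SM exchange in a given chirality channel is equivalent to $c_0=F$, with
\begin{equation}
F=\frac{e^2Q_\ell Q_q}{m^2}+\frac{g^Z_\ell g^Z_q}{m^2-M_Z^2},
\end{equation}
where the $g^Z$ are the chiral $Z$ couplings. Appendix~\ref{app:avg} gives the tree-level partonic cross section in this channel, integrated over the lepton angles. Through order $1/\Lambda^4$,
\begin{equation}
\frac{d\hat\sigma}{d\hat\sigma_{\rm SM}}=\left(1+\frac{c_0}{F}\right)^2+\frac{2m^2c_1^{\rm sym}}{F}+\frac{\eta_q\,\cg}{g_sF}\,K .
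\label{eq:spectrum}
\end{equation}
The kernels for the two types of initial state are
\begin{equation}
K_{q\bar q}=\frac{\hat t\hat u\,(\hat s+m^2)}{\hat t^2+\hat u^2+2m^2\hat s},\qquad
K_{qg}=\frac{\hat s\hat u\,(\hat t+m^2)}{\hat s^2+\hat u^2+2m^2\hat t}.
\end{equation}
In the $qg$ channel $\hat t$ is the momentum transfer between the two quarks. Since $\hat t\hat u=\hat s\,p_T^2$, the $q\bar q$ kernel carries an explicit factor of $p_T^2$, in line with the rapid growth found numerically in Ref.~\cite{BHP}.

The sum rule replaces $\eta_q\cg/g_s$ by $2\xi|c_2|$, so the direction of the distortion is predicted. For right-handed electrons and up quarks, $F<0$. The gluonic term then always lowers the $q\bar q$ cross section, and it lowers the $qg$ cross section precisely when $|\hat t|>m^2$.

Up to acceptance effects, the two sides of Eq.~(\ref{eq:main}) are measured separately. The spectrum in Eq.~(\ref{eq:spectrum}) contains $\cg$ but not $\Op_2^{\rm sym}$. The $l=3$ moments contain $c_2$ but not the gluonic operators~\cite{Alioli,PS}. The conditions
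\begin{equation}
\delta\equiv\cg+2\eta_\ell g_sc_2=0,\qquad c_G=0
\end{equation}
therefore form a null test with no free parameters. A violation at the matching scale, beyond the size of radiative corrections, would exclude all tree-level renormalizable completions at once. It could arise from loops, as in Eq.~(\ref{eq:box}). It could also arise from a composite vector with $\kappa\ne0$, for which $\delta=-\eta_\ell g_s\kappa|h|^2/M^4$. The same applies to any new-physics signal from the flavor-diagonal $CP$-odd operators studied in Ref.~\cite{PS}.

Published results indicate the scales involved. The following two estimates translate those results and are not new fits.

For the high-luminosity LHC, Ref.~\cite{BHP} finds a direct sensitivity to $\cg$ of order $10/(4~{\rm TeV})^4\approx0.04~{\rm TeV}^{-4}$. Ref.~\cite{Moments} quotes a reach of up to 3~TeV for the type-II operators. Reading this as $|c_2|^{-1/4}$ gives $2g_s|c_2|\approx0.03~{\rm TeV}^{-4}$. The two sides of the sum rule should thus be measured with comparable precision.

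For current data, suppose that the right-handed electron and up quark interact only through leptoquarks of one spin, with masses above $M_{\min}$. All contributions to $c_0$ then have the same sign, and Table~\ref{tab:match} gives $0\le\cg\le g_s|c_0|/M_{\min}^2$. The three-operator fit of Ref.~\cite{BHP} gives $|c_0|<3.75~{\rm TeV}^{-2}$. With their criterion $M_{\min}=1$~TeV and $g_s\approx1.06$, we obtain
\begin{equation}
0\le\cg<4.0~{\rm TeV}^{-4}.
\end{equation}
The same fit allows the range $[-6.35,\,251]~{\rm TeV}^{-4}$ when $\cg$ is free, in their normalization.

\section{Conclusions}
\label{sec:conc}

We have determined the gluonic semi-leptonic operators of the dimension-8 SMEFT for every renormalizable theory matched at tree level. The fourteen coefficients contain no new parameter. The $CP$-odd ones vanish, and the $CP$-even ones are fixed by the type-II coefficients and obey the sign constraints of Eq.~(\ref{eq:signs}). The Born amplitude fixes the amplitudes with additional gluons at every order of the expansion. At one loop, by contrast, the ratio $\cg/c_2$ is arbitrary.

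The Drell-Yan transverse momentum spectrum, combined with the $l=3$ moments, can therefore test an entire class of UV completions through a single equation. The sum rule holds at the matching scale, and we have not included its running to collider scales. That calculation and a joint fit of the two observables are the natural next steps.

\appendix

\section{Leptoquark matching}
\label{app:tree}

Let $\zeta=+1$ for $L=\ell$ and $\zeta=-1$ for $L=\ell^c$. Charge conjugation gives $J_L=\zeta J_\ell$ and leaves $\bar L\gamma^\mu\Dlr{}^\nu L$ unchanged. The scalar source requires $\eta_L=-\eta_q$, so $\zeta=-\xi$. The vector source requires $\eta_L=\eta_q$, so $\zeta=\xi$.

Integrating Eq.~(\ref{eq:LV}) by parts, the quadratic part of $\mathcal{L}_V$ becomes
\begin{equation}
U^\dagger_\mu\left[(M^2-P^2)g^{\mu\nu}+P^\mu P^\nu-i(2-\kappa)\cG^{\mu\nu}\right]U_\nu .
\end{equation}
The fermion equations of motion give $P_\mu j^\mu=0$. Eliminating the heavy fields therefore yields
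\begin{align}
\mathcal{L}_S^{\rm eff}&=\frac{j^\dagger j}{M^2}+\frac{j^\dagger P^2j}{M^4}+\ldots,\nonumber\\
\mathcal{L}_V^{\rm eff}&=-\frac{j_\mu^\dagger j^\mu}{M^2}-\frac{j^\dagger_\mu P^2j^\mu+i(2-\kappa)\,j^\dagger_\mu\cG^{\mu\nu}j_\nu}{M^4}+\ldots
\end{align}
For anticommuting chiral fields the Fierz identities are
\begin{equation}
(\bar qL)(\bar Lq)=-\tfrac12J_L\cdot J_q,\qquad
(\bar q\gamma^\mu L)(\bar L\gamma^\nu q)=-\tfrac12J_{L\rho}\,\bar q\gamma^\mu\gamma^\rho\gamma^\nu q .
\label{eq:fierz}
\end{equation}
Both dimension-6 terms thus equal $-a\,J_L\cdot J_q/M^2=-a\zeta\Op_0/M^2$, with $a=|y|^2/2$ for the scalar and $a=|h|^2$ for the vector.

Next write $j^\dagger P^2j=(D_\nu j)^\dagger D^\nu j$ and apply the same Fierz identities. For both spins, $J_L\cdot J_q$ is replaced by
\begin{align}
\Xi={}&(D_\nu\bar q\gamma^\mu D^\nu q)J_{L\mu}+J_{q\mu}(\partial_\nu\bar L\gamma^\mu\partial^\nu L)\nonumber\\
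&+(\bar q\gamma^\mu D_\nu q)(\bar L\gamma_\mu\partial^\nu L)+(D_\nu\bar q\gamma^\mu q)(\partial^\nu\bar L\gamma_\mu L).
\end{align}
We reduce the terms in turn.
\begin{itemize}
\item In the first term, $D_\nu\bar q\gamma^\mu D^\nu q=\frac12\Box J_q^\mu+\frac12(\bar q\gamma^\mu P^2q+{\rm h.c.})$. By Eq.~(\ref{eq:P2}) this term equals $\zeta(-\frac12\Op_1+\eta_qg_s\Og)$. The $CP$-odd operator cancels.
\item The second term equals $-\frac12\zeta\Op_1$ in the same way, since the lepton has no color.
\item In the last two terms, $\bar q\gamma^\mu D_\nu q=\frac12(\partial_\nu J_q^\mu+\bar q\gamma^\mu\Dlr_\nu q)$ and $D_\nu\bar q\gamma^\mu q=\frac12(\partial_\nu J_q^\mu-\bar q\gamma^\mu\Dlr_\nu q)$, and likewise for $L$. Their sum is $\frac12(\zeta\Op_1+\Op_2)$.
\end{itemize}
Hence
\begin{equation}
\Xi=\zeta\left(-\tfrac12\Op_1+\tfrac\zeta2\Op_2+\eta_qg_s\Og\right).
\end{equation}
In the magnetic term only the totally antisymmetric part of $\gamma^\mu\gamma^\rho\gamma^\nu$ survives, so
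\begin{equation}
i\,j^\dagger_\mu\cG^{\mu\nu}j_\nu=\tfrac12|h|^2\eta_q\,\epsilon^{\mu\rho\nu\sigma}J_{L\rho}\,\bar q\gamma_\sigma\cG_{\mu\nu}q=-|h|^2\zeta\,\eta_qg_s\Og .
\end{equation}
Inserting $\zeta=\mp\xi$ gives the leptoquark lines of Eq.~(\ref{eq:Y}). The $Z'$ line follows by expanding $-g_\ell g_qJ_\ell^\mu(M^2+\Box)^{-1}J_{q\mu}$.

For Section~\ref{sec:all} we also need the exact vector propagator at $\kappa=0$. When $D^\mu G_{\mu\nu}=0$, the commutator $[P^\nu,P^2]=-2iP_\mu\cG^{\mu\nu}$ gives $P_\mu W^{\mu\nu}=P^2P^\nu$. The field $U=-(M^2-W)^{-1}j$ then satisfies
\begin{equation}
P\cdot U=-(M^2-P^2)^{-1}P\cdot j=0 .
\end{equation}
It therefore solves the full field equation, and $\mathcal{L}_V^{\rm eff}=-j^\dagger(M^2-W)^{-1}j$.

\section{Box matching}
\label{app:box}

We eliminate $\Psi_Q$ and $\Psi_L$ and expand the functional determinant of $\Phi$ to order $|y_qy_\ell|^2$. After the loop integration, each fermion line contains a single Dirac matrix, and all indices are contracted with the metric.

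First consider the terms in which a derivative acts on an entire bilinear. At dimension-8 they are $\Op_1$, or a current times a divergence of $\bar q\gamma_\mu\Dlr_\nu q$ or of its leptonic analogue. The two divergences of this tensor are equal by Eq.~(\ref{eq:anti}). By Eq.~(\ref{eq:P2}) they give a multiple of $\Op_G$ for the quark and zero for the lepton. These terms do not affect $c_2$ or $\cg$, and we drop them.

What remains is
\begin{equation}
\mathcal{L}^{\rm eff}=-i|y_qy_\ell|^2\int\frac{d^4k}{(2\pi)^4}\,\frac{B_q(k)\,B_\ell(\omega k)}{(k^2-M_\Phi^2)^2},\qquad
B_q(k)=\bar q\,(\slashed k+\slashed P-M_Q)^{-1}q ,
\end{equation}
with $B_\ell$ defined in the same way. We use $(\slashed k+\slashed P)^2=k^2+2k\cdot P+\slashed P^2$, the equation of motion, and chirality. With $d_Q=k^2-M_Q^2$, this gives
\begin{equation}
B_q(k)=\bar q\,\slashed k\left[\frac1{d_Q}-\frac{2k\cdot P}{d_Q^2}+\frac{4(k\cdot P)^2}{d_Q^3}+\ldots\right]q .
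\end{equation}
At second order in $P$ we replace $k^\mu k^\nu k^\alpha k^\beta$ by $k^4\,t^{\mu\nu\alpha\beta}/24$, where $t^{\mu\nu\alpha\beta}=g^{\mu\nu}g^{\alpha\beta}+g^{\mu\alpha}g^{\nu\beta}+g^{\mu\beta}g^{\nu\alpha}$. Modulo $\Op_1$ and $\Op_G$, Eqs.~(\ref{eq:P2}) and (\ref{eq:anti}) give
\begin{align}
t^{\mu\nu\alpha\beta}(\bar q\gamma_\mu P_\alpha q)(\bar\ell\gamma_\nu P_\beta\ell)&=-\tfrac12\Op_2,\nonumber\\
t^{\mu\nu\alpha\beta}(\bar q\gamma_\mu P_\alpha P_\beta q)J_{\ell\nu}&=\eta_qg_s\Og .
\end{align}
The term with both derivatives on the lepton vanishes. The first structure is even in $\omega$ and the second is odd. After Wick rotation,
\begin{equation}
\mathcal{L}^{\rm eff}\supset\frac{|y_qy_\ell|^2}{96\pi^2}\left(-\tfrac12I_{22}\,\Op_2+\omega\,\eta_qg_sI_{31}\,\Og\right),
\end{equation}
which is Eq.~(\ref{eq:box}).

\section{Integration over lepton angles}
\label{app:avg}

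Let $Q=p_2+p_4$, so that $m^2=Q^2$. The operator $\Op_1$ equals $m^2\Op_0$ on these amplitudes. The leptonic tensor in $\Op_2^{\rm sym}$ is symmetric and transverse to $Q$. Its angular average with the SM lepton current is a transverse rank-three tensor built from $Q$ alone. The only such tensor is $\epsilon^{\alpha\mu\nu\rho}Q_\rho$, which is antisymmetric, so this interference vanishes.

Now let $A_0$ be the amplitude of $\Op_0$, given by Eq.~(\ref{eq:A5}) with $f_Z=1$ and $f_S=f_V=0$. It satisfies $|A_0|^2\propto m^2s_{34}^2/|s_{15}s_{35}|$. The contact amplitude of Eq.~(\ref{eq:contact}) is $\eta_q(\cg+ic_G)\,R\,A_0/(2g_s)$, where
\begin{equation}
R=\frac{s_{15}\ab{35}[52]}{\ab{34}[24]},\qquad
s_{34}^2R=-\frac{s_{15}s_{34}}{m^2}\,\ab{35}[52]\ab{24}[43].
\end{equation}
Define $a_i=2p_i\cdot Q$. The real part of the spinor string is
\begin{equation}
\tfrac12\left(m^2s_{35}-s_{23}s_{45}+s_{34}s_{25}\right)=\tfrac12\left(m^2s_{35}-a_3s_{45}+a_5s_{34}\right).
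\end{equation}
Denote the angular average by a bar. Then $\overline{p_4^\mu}=Q^\mu/2$ and $\overline{p_4^\mu p_4^\nu}=(4Q^\mu Q^\nu-m^2g^{\mu\nu})/12$, so that
\begin{equation}
\overline{s_{34}}=\frac{a_3}{2},\qquad \overline{s_{34}^2}=\frac{a_3^2}{3},\qquad
\overline{s_{34}s_{45}}=\frac{a_3a_5}{3}-\frac{m^2s_{35}}{6}.
\end{equation}
The imaginary part of $s_{34}^2R$ is proportional to $s_{34}\,\epsilon(p_3,p_5,Q,p_4)$ and averages to zero, so $c_G$ drops out. The real part gives
\begin{equation}
\overline{s_{34}^2R}=-\tfrac13\,s_{15}s_{35}\,a_3 .
\end{equation}
The other gluon helicity follows from the exchanges $1\leftrightarrow3$ and $2\leftrightarrow4$. Momentum conservation gives $a_3=s_{15}-m^2$, $a_1=s_{35}-m^2$ and $m^2=s_{13}+s_{15}+s_{35}$. Summing over both helicities, the relative shift of the cross section is $\eta_q\cg K/(g_sF)$, with
\begin{equation}
K=-s_{15}s_{35}\,\frac{a_1+a_3}{a_1^2+a_3^2}=\frac{s_{15}s_{35}\,(s_{13}+m^2)}{s_{15}^2+s_{35}^2+2m^2s_{13}} .
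\end{equation}
Setting $s_{13}=\hat s$ or $s_{13}=\hat t$ gives the two kernels in Eq.~(\ref{eq:spectrum}).

\end{document}
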